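\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ii{{\rm i}}
\newcommand\Md{M_{\rm dyn}}
\newcommand\Vt{V_{\rm tot}}
\newcommand\Rf{R_{\rm free}}
\newcommand\zp{z_{\rm pole}}
\newcommand\Ran{\operatorname{Ran}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{A short proof of linear response and resonances in adiabatic
  time-dependent density functional theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give an elementary proof of the two theorems of Dupuy, Letournel and
  Levitt on the time-dependent Kohn--Sham equations near a non-degenerate
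  ground state: the validity of linear response, and the formation of
  resonances from embedded excitations. The linearized flow is bounded using
  only its two conservation laws and the Cauchy--Schwarz inequality. The
  nonlinearity is differentiated once in time instead of twice in space, which
  also lowers the regularity required of the exchange-correlation energy. The
  resonance is read off from an explicit rank-one formula.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Kohn--Sham model \cite{KS}, the ground state of $N$ spinless electrons
is a family of orthonormal orbitals $\Psi^0=(\psi^0_i)_{i=1}^N$ solving
\begin{equation}\label{eq:static}
  H[\rho_{\Psi^0}]\psi_i^0=\lambda_i\psi_i^0,
\end{equation}
where
\[
  H[\rho]=-\tfrac12\Delta+V_{\rm ext}
  +\underbrace{\rho*\tfrac1{|r|}+v_{\rm xc}(\rho)}_{v_{\rm hxc}(\rho)},
  \qquad \rho_\Psi=\sum_{i=1}^N|\psi_i|^2 .
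\]
When a weak potential $\varepsilon f(t)V_P$ is switched on, time-dependent
density functional theory (TDDFT) \cite{RG}, in the adiabatic approximation,
predicts the evolution
\begin{equation}\label{eq:TDDFT}
  \boxed{\ii\partial_t\Psi=\big(H[\rho_{\Psi}]+\varepsilon f(t)V_P\big)\Psi,
  \qquad \Psi(0)=\Psi^0 .}
\end{equation}
To first order in $\varepsilon$, the change in density is the convolution of
$fV_P$ with a response function $\chi$, whose Fourier transform $\widehat\chi$
encodes the absorption spectrum.

Dupuy, Letournel and Levitt \cite{DLL} proved two theorems on this problem.
The first justifies the expansion in $H^2$ and bounds $\chi(t)$ uniformly in
time. The second shows that an excitation embedded in the continuum becomes a
pole of the continuation of $\widehat\chi$. The main obstacle is that the
linearized equation has the form $J\partial_tU=MU$, where $J$ is multiplication
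by $\ii$ and the Hessian $M$ of the energy does not commute with $J$. In
\cite{DLL}, the flow is conjugated to the group generated by
$M^{1/2}JM^{1/2}$, and controlled through norm equivalences in $H^1$ and $H^2$
and interpolation. It is then extended to all orbital variations by a
three-block decomposition. The nonlinearity is estimated in $H^2$, by means of
the Hardy--Littlewood--Sobolev inequality.

\medskip
In this paper we prove both theorems without these steps:
\begin{itemize}
\item the flow $G_t=e^{-tJM}$ is symplectic, so that
  $G_t^*G_t=-JG_{-t}JG_t$. Each factor is bounded for the energy norm, and the
  product is symmetric in $L^2$. The Cauchy--Schwarz inequality then bounds
  $G_t$ in $L^2$, and applying this bound to $JMu$ gives the one in $H^2$;
\item the interaction is bounded on $L^2$, so the full linearized flow exists
  by bounded perturbation, with no decomposition;
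\item we estimate the nonlinearity and its time derivative in $L^2$ only, and
  recover $H^2$ regularity from the equation. One contraction gives both the
  solution and the $O(\varepsilon^2)$ remainder, for an exchange-correlation
  energy of class $\mathcal C^3$ instead of $\mathcal C^4$;
\item we continue the free resolvent through its explicit kernel, and obtain
  the pole and its residue from a single formula.
\end{itemize}
No result of \cite{DLL} is used. The simplification is greatest for the first
theorem. For the second we keep the classical outline of \cite{DLL} (Fredholm
theory, then reduction to a scalar equation), and we also prove that the width
is generically non-zero.

\medskip
Ground states are constructed in \cite{AC}, and the Cauchy problem is studied
in various settings in \cite{CLB,PS,BFF}. Response functions are analyzed
through the Dyson equation in \cite{Corso}. We know of no proof of the two
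theorems other than that of \cite{DLL}, from which we take the setting and the
principle that second-order optimality yields stability.

Our tools are classical. Exchanging two space derivatives for one time
derivative is Kato's method \cite{Kato}. The iteration of the Cauchy--Schwarz
inequality is the argument of Krein and Lax for symmetrizable operators
\cite{Lax}. The $L^2$ bound on $G_t$ is not new in itself: it also follows from
the Bogoliubov diagonalization of Nam, Napi\'orkowski and Solovej \cite{NNS},
whose proof contains the comparison \eqref{eq:qJ} below and goes through
operator square roots. For the continuation of resolvents we refer to
\cite{DMT,DZ}, and for the perturbation of embedded eigenvalues to
\cite{Simon,Howland}.

\medskip
Section \ref{sec:system} sets up the model and Section \ref{sec:results} states
the theorems, which are proved in Sections \ref{sec:wp} and \ref{sec:res}. Two
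short computations are left to the appendices.

\section{System of study}\label{sec:system}

\subsection{Notation}

Functions are complex-valued on $\R^3$, except for physical potentials and
densities, which are real. Operators on $L^2$ act on $(L^2)^N$ componentwise,
and we omit the number of components when it is clear. We write $\|\cdot\|$ and
$\langle\cdot|\cdot\rangle$ for the $L^2$ norm and scalar product, the latter
being antilinear on the left. Equipped with $(U,U')=\Re\langle U|U'\rangle$,
$(L^2)^N$ is a real Hilbert space, on which the multiplication $J$ by $\ii$
satisfies $J^*=J^{-1}=-J$.

For $\alpha\in\R$, the spaces $L^2_\alpha$ and $H^2_\alpha$ consist of the $u$
such that $e^{\alpha\langle r\rangle}u$ is in $L^2$ and $H^2$ respectively,
with $\langle r\rangle=(1+|r|^2)^{1/2}$. Recall that $H^2$ is an algebra and
embeds in $L^\infty$. Since $1/|r|\in L^2+L^\infty$,
\begin{equation}\label{eq:coulomb}
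  \big\|\sigma*\tfrac1{|r|}\big\|_{L^\infty}
  \le C\big(\|\sigma\|_{L^1}+\|\sigma\|_{L^2}\big).
\end{equation}
This is our only estimate on the Coulomb interaction.

\subsection{The static problem}

Let $\mathfrak M_N$ be the set of orthonormal $N$-tuples in $H^2$, and
\[
  \mathcal E(\Psi)=\frac12\|\nabla\Psi\|^2+\int V_{\rm ext}\rho_\Psi
  +\frac12\int\big(\rho_\Psi*\tfrac1{|r|}\big)\rho_\Psi
  +\int e_{\rm xc}(\rho_\Psi),\qquad v_{\rm xc}=e_{\rm xc}' .
\]
The assumptions are numbered as in \cite{DLL}.

\begin{assumption}[External potential]\label{a1}
  $V_{\rm ext}\in L^2+L^\infty$, and the $L^\infty$ part can be chosen
  arbitrarily small.
\end{assumption}

\begin{assumption}[Local density approximation]\label{a2}
  $e_{\rm xc}\in\mathcal C^3([0,\infty),\R)$ and
  $e_{\rm xc}(0)=e_{\rm xc}'(0)=0$.
\end{assumption}

\begin{assumption}[Non-degenerate minimum]\label{a3}
  $\Psi^0\in\mathfrak M_N$, and for some $\gamma>0$, every
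  $\Psi\in\mathfrak M_N$ close enough to $\Psi^0$ in $H^2$ satisfies
  \[
    \mathcal E(\Psi)-\mathcal E(\Psi^0)
    \ge\gamma\min_{\Theta\in{\rm U}(N)}\|\Psi-\Psi^0\Theta\|^2 .
  \]
\end{assumption}

As usual, we rotate the orbitals to diagonalize the matrix of Lagrange
multipliers, so that \eqref{eq:static} holds with
$\lambda_1\le\dots\le\lambda_N$.

\begin{assumption}[Bound orbitals]\label{a4}
  $\lambda_N<0$.
\end{assumption}

Set $\rho_0=\rho_{\Psi^0}$ and $H_0=H[\rho_0]=-\frac12\Delta+\Vt$. By the
Kato--Rellich theorem, $H_0$ is self-adjoint with domain $H^2$. Let $P_0$ be
the orthogonal projector on the span of the $\psi_i^0$, let $Q=1-P_0$, and
define
\begin{gather*}
  S_0U=\sum_{j=1}^N\big(\overline{\psi_j^0}u_j+\psi_j^0\overline{u_j}\big),
  \qquad F\sigma=\sigma*\tfrac1{|r|}+v_{\rm xc}'(\rho_0)\sigma,
  \qquad K_0U=(FS_0U)\Psi^0,\\
  (\Lambda U)_i=\lambda_iu_i,\qquad \Omega=H_0-\Lambda,\qquad
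  \Md=\Omega+K_0,\qquad M=Q\Md Q\ \text{ on }\Ran Q .
\end{gather*}
The operators $\Omega$, $J$ and $Q$ commute. By \eqref{eq:coulomb}, the
real-linear operator $K_0$ is bounded on $(L^2)^N$. It is symmetric, because
$(U',K_0U)=\frac12\int(S_0U')(FS_0U)$.

The nonlinearity is $g(\Psi)=v_{\rm hxc}(\rho_\Psi)\Psi$. We denote by
$g'(\Psi)$ its formal derivative, so that
$g'(\Psi^0)=v_{\rm hxc}(\rho_0)+K_0$.

\begin{lemma}[The nonlinearity in $L^2$]\label{lem:g}
  For $\Psi,\Phi$ in a bounded subset of $(H^2)^N$,
  \begin{gather*}
    \|g'(\Psi)\|_{L^2\to L^2}\le C,\qquad
    \|g'(\Psi)-g'(\Phi)\|_{L^2\to L^2}\le C\|\Psi-\Phi\|_{H^2},\\
    g(\Psi)-g(\Phi)=\int_0^1g'\big(\Phi+s(\Psi-\Phi)\big)(\Psi-\Phi)\,ds .
  \end{gather*}
\end{lemma}

The proof is in Appendix \ref{app:g}. With
$\mathcal N(W)=g(\Psi^0+W)-g(\Psi^0)-g'(\Psi^0)W$, equation \eqref{eq:static}
and the lemma give
\begin{equation}\label{eq:gradient}
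  \big(H[\rho_{\Psi^0+W}]-\Lambda\big)(\Psi^0+W)=\Md W+\mathcal N(W),
  \qquad \|\mathcal N(W)\|=O(\|W\|_{H^2}^2).
\end{equation}
The following consequence of Assumption \ref{a3} is proved in Appendix
\ref{app:energy}.

\begin{proposition}[Coercivity]\label{prop:coercive}
  For all $u$ in $\mathcal D=(H^2)^N\cap\Ran Q$, we have
  $(u,Mu)\ge\gamma\|u\|^2$.
\end{proposition}

\subsection{Time-dependent problem}

\begin{assumption}[Perturbation]\label{a5}
  $V_P\in H^2$ is real. The real function $f$ is continuous and vanishes for
  $t<0$.
\end{assumption}

Write $\psi_i(t)=e^{-\ii\lambda_it}(\psi_i^0+\varepsilon u_i(t))$. By
\eqref{eq:gradient}, equation \eqref{eq:TDDFT} is equivalent to
\begin{equation}\label{eq:U}
  \boxed{J\partial_tU=\Md U+fV_P(\Psi^0+\varepsilon U)
  +\varepsilon^{-1}\mathcal N(\varepsilon U),\qquad U(0)=0 .}
\end{equation}
We solve it in the Banach space
\[
  X=\mathcal C^0([0,T],(H^2)^N)\cap\mathcal C^1([0,T],(L^2)^N),\qquad
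  \|U\|_X=\sup_{[0,T]}\big(\|U\|_{H^2}+\|\partial_tU\|\big).
\]

\subsection{Structure of the space}\label{sec:casida}

Complex scalars are needed only in the frequency domain, where we use Casida's
representation \cite{Casida}. The isometry $U\mapsto2^{-1/2}(U,\overline U)$
identifies the complexification of the real space $(L^2)^N$ with $(L^2)^{2N}$.
Real-linear maps extend to complex-linear ones, for which we keep the same
letters. Writing $U=(U^+,U^-)$,
\begin{gather*}
  J=\begin{pmatrix}\ii&0\\0&-\ii\end{pmatrix},\qquad
  \Omega+\ii zJ=\begin{pmatrix}H_0-\Lambda-z&0\\0&H_0-\Lambda+z\end{pmatrix},\\
  V\Psi^0\ \text{ becomes }\ 2^{-1/2}\big(V\Psi^0,V\overline{\Psi^0}\big),
  \qquad
  S_0U=\sqrt2\sum_{j=1}^N\big(\overline{\psi_j^0}u_j^++\psi_j^0u_j^-\big).
\end{gather*}
The nonlinear equation \eqref{eq:U} is always understood on the original real
space, where the density is non-negative and $v_{\rm xc}(\rho)$ is defined.

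\section{Main results}\label{sec:results}

\subsection{Well-posedness and linear response}

\begin{theorem}[Well-posedness, linear response]\label{th:1}
  Let Assumptions \ref{a1}--\ref{a3} and \ref{a5} hold, and let $\theta$ be the
  Heaviside function. The operators
  \begin{equation}\label{eq:chi}
    \boxed{\chi(t)V=-\theta(t)\,S_0\,e^{-tJM}JQ\,V\Psi^0}
  \end{equation}
  are bounded on $H^2$, uniformly in $t\in\R$. For every $T>0$ there are
  $\varepsilon_0,C_T>0$ such that, for $0<\varepsilon\le\varepsilon_0$,
  \begin{itemize}
  \item equation \eqref{eq:U} has exactly one solution $U\in X$;
  \item the density $\rho(t)=\rho_{\Psi^0+\varepsilon U(t)}$ satisfies
    \[
      \sup_{t\in[0,T]}\Big\|\rho(t)-\rho_0
      -\varepsilon\int_0^t\chi(t-s)V_Pf(s)\,ds\Big\|_{H^2}
      \le C_T\varepsilon^2 .
    \]
  \end{itemize}
  Moreover, the Fourier transform $\int e^{\ii\omega t}\chi(t)\,dt$ is the
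  limit as $\eta\to0^+$ of $\widehat\chi(\omega+\ii\eta)$, in the sense of
  tempered distributions with values in $\mathcal L(H^2,H^2)$, where
  \begin{equation}\label{eq:chihat}
    \widehat\chi(z)V=-S_0(M+\ii zJ)^{-1}Q\,V\Psi^0,\qquad \Im z>0 .
  \end{equation}
\end{theorem}

\subsection{Resonances}

\begin{assumption}[Exponential decay]\label{a6}
  For some $\beta>0$, multiplication by $\Vt$ is bounded from $H^2_{-\beta}$ to
  $L^2_\beta$.
\end{assumption}

\begin{assumption}[Embedded excitation]\label{a7}
  $\psi_{a_0}$ is a normalized eigenfunction of $H_0$, orthogonal to the
  $\psi_i^0$, with eigenvalue $\lambda_{a_0}$. For some $i_0\le N$, the
  eigenvalues $\lambda_{i_0}$ and $\lambda_{a_0}$ are simple, and
  $\omega_0=\lambda_{a_0}-\lambda_{i_0}$ satisfies $\omega_0>-\lambda_N$ and
  $\omega_0\ne-\lambda_i$ for all $i\le N$.
\end{assumption}

Define $\xi\in(L^2)^{2N}$, the transition density $n$ and its potential $w$ by
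\begin{equation}\label{eq:xi}
  \xi_i^+=\delta_{ii_0}\psi_{a_0},\qquad \xi^-=0,\qquad
  n=\overline{\psi^0_{i_0}}\psi_{a_0},\qquad w=Fn .
\end{equation}
Then $S_0\xi=\sqrt2\,n$ and $K_0\xi=(w\Psi^0,w\overline{\Psi^0})$. We call
$\omega_0$ \emph{non-degenerate} if $\xi$ spans the kernel of
$\Omega+\ii\omega_0J$ in $\Ran Q$, that is, if no other transition between an
occupied and an unoccupied eigenfunction has this frequency. For
$u\in L^2_\alpha$, let $p_E(u)\ge0$ be the density at $E$ of the absolutely
continuous part of the spectral measure of $H_0$ in the state $u$. The proof
shows that it is continuous near the energies where we use it.

\begin{theorem}[Resonances]\label{th:2}
  Let Assumptions \ref{a1}--\ref{a4}, \ref{a6} and \ref{a7} hold, and let
  $0<\alpha<\alpha_0=\min(\beta,\sqrt{-2\lambda_N})$. As an operator from
  $L^2_\alpha$ to $L^2_{-\alpha}$, $\widehat\chi$ continues meromorphically
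  from the upper half-plane to a disc $D$ centered at $\omega_0$.

  Suppose also that $\omega_0$ is non-degenerate, that $n\ne0$, and that
  $\delta=\|K_0\|_{H^2_{-\alpha}\to L^2_\alpha}$ is small enough. Then
  $\widehat\chi$ has exactly one pole in $D$. It is simple, and located at
  \begin{equation}\label{eq:pole}
    \boxed{\zp=\omega_0+\Delta E-\ii\Gamma+O(\delta^3),}
  \end{equation}
  where
  \begin{equation}\label{eq:FGR}
    \Delta E=\langle\xi|K_0\xi\rangle-\Re\langle K_0\xi|B_0K_0\xi\rangle,
    \qquad
    \Gamma=\Im\langle K_0\xi|B_0K_0\xi\rangle
    =\pi\sum_{i:\,\lambda_i+\omega_0>0}p_{\lambda_i+\omega_0}(w\psi_i^0),
  \end{equation}
  and
  $B_0=\lim_{\eta\to0^+}(\Omega+\ii(\omega_0+\ii\eta)J)^{-1}
  (Q-|\xi\rangle\langle\xi|)$ in $\mathcal L(L^2_\alpha,H^2_{-\alpha})$.
  Thus $0\le\Gamma=O(\delta^2)$. Generically $\Gamma>0$: it vanishes only if
  $K_0\xi$ lies in a proper closed subspace of $(L^2_\alpha)^{2N}$ that does
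  not depend on $K_0$.
\end{theorem}

The disc, the threshold on $\delta$ and the constants depend only on $H_0$,
$\Psi^0$, the transition and $\alpha$.

\begin{remark}[Comparison with the statement in \cite{DLL}]
  The condition $n+\overline n\ne0$ of \cite{DLL} implies $n\ne0$. On three
  points we follow the proof in \cite{DLL} rather than the printed statement.
  \begin{enumerate}
  \item Assumption \ref{a6} and $\delta$ are printed there with the weights
    reversed, in which case the assumption imposes no decay. The norms above
    are those used in \cite[Section 5.2]{DLL}.
  \item The non-degeneracy of $\omega_0$ is treated in \cite[Section 5]{DLL} as
    part of Assumption \ref{a7}. It does not follow from the simplicity of the
    two eigenvalues, and without it there may be several poles (Remark
    \ref{rem:degenerate}).
  \item The shift $\Delta E$ is described there as being of second order. The
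    formula for $\zp$ in \cite[Section 5.3]{DLL} contains, like ours, the
    first-order term $\langle\xi|K_0\xi\rangle$.
  \end{enumerate}
\end{remark}

\section{Well-posedness and linear response}\label{sec:wp}

We prove Theorem \ref{th:1}, working in the real Hilbert space until the last
step.

\subsection{The linearized equation}

Adding a bounded operator to the generator of a strongly continuous group gives
another such generator, with the same domain \cite[Section 3.1]{Pazy}. Since
$-J\Omega$ generates the unitary group $e^{-\ii t\Omega}$ and $K_0$ is bounded,
we obtain groups $e^{-tJ\Md}$ on $(L^2)^N$ and $G_t=e^{-tJM}$ on $\Ran Q$.
Their generators have domains $(H^2)^N$ and $\mathcal D$, with graph norms
equivalent to the $H^2$ norm.

\begin{lemma}[Uniform bound on the propagator]\label{lem:flow}
  Let $\kappa=1+2\|K_0\|_{L^2\to L^2}/\gamma$. For all $t\in\R$ and
  $u\in\mathcal D$,
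  \[
    \|G_tu\|\le\sqrt\kappa\,\|u\|,\qquad \|G_tu\|_{H^2}\le C\|u\|_{H^2}.
  \]
\end{lemma}

\begin{proof}
  For $u,v\in\mathcal D$, the time derivative of $(G_tu,JG_tv)$ is
  $-(MG_tu,G_tv)+(G_tu,MG_tv)=0$. Hence $G_t^*JG_t=J$ by density. As $G_t$
  commutes with $JM$, it also conserves $q(u)=(u,Mu)$:
  \[
    q(G_tu)=-(G_tu,JG_tJMu)=-(u,J^2Mu)=q(u).
  \]
  Since $J$ commutes with $\Omega$, Proposition \ref{prop:coercive} gives
  \begin{equation}\label{eq:qJ}
    q(Ju)=q(u)+(Ju,K_0Ju)-(u,K_0u)\le\kappa\,q(u).
  \end{equation}
  Therefore the symmetric operator
  \[
    A=G_t^*G_t=-JG_{-t}JG_t
  \]
  maps $\mathcal D$ to itself and satisfies $q(Au)\le\kappa^2q(u)$.

  Let $u\in\mathcal D$ with $\|u\|=1$. By the Cauchy--Schwarz inequality,
  $\|A^mu\|^2=(u,A^{2m}u)\le\|A^{2m}u\|$. So, when $m$ is a power of $2$,
  $\|Au\|^m\le\|A^mu\|$ and
  \[
    \gamma\|Au\|^{2m}\le\gamma\|A^mu\|^2\le q(A^mu)\le\kappa^{2m}q(u).
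  \]
  Letting $m\to\infty$ yields $\|Au\|\le\kappa$, whence
  $\|G_tu\|^2=(u,Au)\le\kappa$. This bound extends to $\Ran Q$ by density.
  Finally, $\|MG_tu\|=\|G_tJMu\|\le\sqrt\kappa\,\|Mu\|$, which gives the bound
  in $H^2$.
\end{proof}

Multiplication by $\Psi^0$, $Q$ and $S_0$ are bounded in $H^2$, so the uniform
bound on $\chi(t)$ follows. We next recall a standard property of Duhamel's
formula \cite[Section 4.2]{Pazy}.

\begin{lemma}[Two kinds of sources]\label{lem:duhamel}
  The operator
  \[
    \mathcal Ih(t)=-\int_0^te^{-(t-s)J\Md}Jh(s)\,ds
  \]
  is bounded from each of $\mathcal C^0([0,T],H^2)$ and
  $\mathcal C^1([0,T],L^2)$ to $X$. For $h$ in the sum of these spaces,
  $\mathcal Ih$ is the unique solution in $X$ of $J\partial_tU=\Md U+h$,
  $U(0)=0$.
\end{lemma}

\begin{proof}
  Put $L=-J\Md$, $k=-Jh$ and $U=\mathcal Ih$. The first case holds because
  $e^{tL}$ is strongly continuous on the domain $H^2$ of $L$. In the second,
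  $U(t)=\int_0^te^{sL}k(t-s)\,ds$ is $\mathcal C^1$ in $L^2$, with
  $\partial_tU=e^{tL}k(0)+\int_0^te^{sL}k'(t-s)\,ds$. Divide the identity
  \[
    (e^{\tau L}-1)U(t)=U(t+\tau)-U(t)
    -\int_t^{t+\tau}e^{(t+\tau-s)L}k(s)\,ds
  \]
  by $\tau$ and let $\tau\to0$. This shows that $U(t)\in H^2$ and
  $LU=\partial_tU-k$, which gives the continuity and the bound in $H^2$. For
  uniqueness, differentiate $s\mapsto e^{(t-s)L}U(s)$.
\end{proof}

\begin{lemma}[First-order density]\label{lem:first}
  The function $U^1=\mathcal I(fV_P\Psi^0)$ satisfies
  $S_0U^1(t)=\int_0^t\chi(t-s)V_Pf(s)\,ds$.
\end{lemma}

\begin{proof}
  We have $\ii\partial_tU^1=\Omega U^1+v\Psi^0$, where the potential
  $v=fV_P+FS_0U^1$ is real. Thus $c_{ji}=\langle\psi_j^0|u_i^1\rangle$ solves
  \[
    \ii\dot c_{ji}=(\lambda_j-\lambda_i)c_{ji}
    +\langle\psi_j^0|v\psi_i^0\rangle .
  \]
  The last term is a Hermitian matrix, so $b_{ji}=c_{ji}+\overline{c_{ij}}$
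  solves $\ii\dot b_{ji}=(\lambda_j-\lambda_i)b_{ji}$ with zero initial value,
  and vanishes. Consequently
  $S_0P_0U^1=\sum_{i,j}b_{ji}\overline{\psi_i^0}\psi_j^0=0$, and
  $K_0U^1=K_0QU^1$. Applying $Q$ to the equation now gives
  \[
    J\partial_tQU^1=MQU^1+fQV_P\Psi^0 .
  \]
  Duhamel's formula for $G_t$ and the identity $S_0U^1=S_0QU^1$ conclude the
  proof.
\end{proof}

\subsection{Well-posedness of the nonlinear system}

\paragraph{Existence and remainder.}
Let $\mathcal N'(W)=g'(\Psi^0+W)-g'(\Psi^0)$. Applying Lemma \ref{lem:g} to
difference quotients shows that, for $W\in X$, $\mathcal N(W)$ is
$\mathcal C^1$ in $L^2$ with derivative $\mathcal N'(W)\partial_tW$. Hence
\[
  \partial_t\big(\mathcal N(W)-\mathcal N(\widetilde W)\big)
  =\mathcal N'(W)\,\partial_t(W-\widetilde W)
  +\big(\mathcal N'(W)-\mathcal N'(\widetilde W)\big)\partial_t\widetilde W .
\]
Since $\mathcal N'(0)=0$, the same lemma gives, on the unit ball of $X$,
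\begin{equation}\label{eq:lip}
  \|\mathcal N(W)-\mathcal N(\widetilde W)\|_{\mathcal C^1([0,T],L^2)}
  \le C\big(\|W\|_X+\|\widetilde W\|_X\big)\|W-\widetilde W\|_X .
\end{equation}
By Lemma \ref{lem:duhamel}, $U\in X$ solves \eqref{eq:U} if and only if it is a
fixed point of
\[
  \mathcal F(U)=U^1+\varepsilon\,\mathcal I(fV_PU)
  +\varepsilon^{-1}\mathcal I\mathcal N(\varepsilon U).
\]
Here $fV_PU$ is a source of the first kind, and $\mathcal N(\varepsilon U)$ one
of the second. By \eqref{eq:lip}, for small $\varepsilon$, the map $\mathcal F$
has Lipschitz constant at most $C_T\varepsilon\le\frac12$ on the closed ball
$\|U\|_X\le2\|U^1\|_X$. As $\mathcal F(0)=U^1$, it is a contraction of this
ball. Its fixed point satisfies
\[
  \|U-U^1\|_X=\|\mathcal F(U)-\mathcal F(0)\|_X\le C_T\varepsilon .
\]
The expansion of the density follows from Lemma \ref{lem:first} and the
identity $\rho(t)=\rho_0+\varepsilon S_0U(t)+\varepsilon^2\rho_{U(t)}$ in the
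algebra $H^2$.

\paragraph{Uniqueness.}
Any two solutions $U,\widetilde U\in X$ are bounded in $H^2$. Lemma \ref{lem:g}
and the fixed-point equation then give
$\|U(t)-\widetilde U(t)\|\le C\int_0^t\|U(s)-\widetilde U(s)\|\,ds$, and
$U=\widetilde U$ by Gr\"onwall's lemma.

\paragraph{Fourier transform.}
We pass to the complexification. The group $G_t$ is bounded, so for $\Im z>0$
its Laplace transform converges to the resolvent of its generator:
\[
  \int_0^\infty e^{\ii zt}G_tJ\,dt=(JM-\ii z)^{-1}J=(M+\ii zJ)^{-1}.
\]
Thus $\widehat\chi(\omega+\ii\eta)$ is the Fourier transform of
$e^{-\eta t}\chi(t)$. Since $\chi$ is bounded and causal,
$e^{-\eta t}\chi\to\chi$ as tempered distributions when $\eta\to0^+$. This
completes the proof of Theorem \ref{th:1}.\qed

\section{Resonances}\label{sec:res}

We prove Theorem \ref{th:2}, working in $(L^2)^{2N}$ with $0<\alpha<\alpha_0$
fixed.

\subsection{Analytic continuation of the free Laplacian}

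Let $r_k$ be the convolution with $e^{\ii k|r|}/(2\pi|r|)$, a fundamental
solution of $-\frac12(\Delta+k^2)$. For $\Im k>0$, it is the inverse of this
operator on $L^2$.

\begin{lemma}[Free resolvent]\label{lem:free}
  For $\Im k>-\alpha$, $r_k$ is compact from $L^2_\alpha$ to $L^2_{-\alpha}$,
  and holomorphic with values in $\mathcal L(L^2_\alpha,H^2_{-\alpha})$.
\end{lemma}

\begin{proof}
  Let $m=e^{-\alpha\langle r\rangle}$. Locally uniformly in $k$, the kernel of
  $mr_km$ is bounded by $Ce^{-c(|r|+|r'|)}/|r-r'|$ with $c>0$, which is in
  $L^2(\R^6)$. So $mr_km$ is a holomorphic family of Hilbert--Schmidt
  operators. Since $\Delta r_k=-2-k^2r_k$, it remains to note that
  $\|u\|_{H^2_{-\alpha}}\le C(\|mu\|+\|m\Delta u\|)$. Indeed, the identity
  $\Delta(mu)=m\Delta u+2\operatorname{div}(u\nabla m)-u\Delta m$ bounds $mu$
  first in $H^1$, and then in $H^2$.
\end{proof}

For $\Im z>0$, the operator $\Rf(z)=(-\frac12\Delta-\Lambda+\ii zJ)^{-1}$ is
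block diagonal. Its blocks are the $r_k$ with $k^2=2(\lambda_i\pm z)$ and
$\Im k>0$. No $\lambda_i\pm\omega_0$ is zero, so these square roots continue
holomorphically to a small disc $D$ centered at $\omega_0$, on which
$\Im k>-\alpha$. This continues $\Rf$ to $D$.

\subsection{Meromorphic continuation of the resolvent}

We first check the decay of the two perturbations. Let $\alpha<b<\alpha_0$ and
$\mu_i=\sqrt{-2\lambda_i}>b$. From $\psi_i^0=-r_{\ii\mu_i}\Vt\psi_i^0$,
Assumption \ref{a6} and the Cauchy--Schwarz inequality,
\[
  e^{b|r|}|\psi_i^0(r)|\le\int\frac{e^{-(\mu_i-b)|r-r'|}}{2\pi|r-r'|}\,
  e^{b|r'|}|\Vt\psi_i^0|(r')\,dr'\le C .
\]
Hence $Q$ is bounded on $L^2_{\pm\alpha}$, and $K_0$ is bounded from
$L^2_{-\alpha}$ to $L^2_\alpha$, as the composition
\[
  L^2_{-\alpha}\xrightarrow{\ S_0\ }L^1\cap L^2\xrightarrow{\ F\ }
  L^2+L^\infty\xrightarrow{\ \times\Psi^0\ }L^2_\alpha .
\]
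Next, $\Vt$ is compact from $H^2_{-\alpha}$ to $L^2_\alpha$. Its part in
$|r|>\ell$ has norm $O(e^{-(\beta-\alpha)\ell})$. Its part in $|r|\le\ell$ is
an $L^2$ function, and $H^2$ of a ball embeds compactly in $L^\infty$. In
particular, by Weyl's theorem, the negative spectrum of $H_0$ is discrete.

We use the analytic Fredholm theorem \cite[Theorem VI.14]{RS}: if $C(z)$ is a
holomorphic family of compact operators on a connected open set, and $1+C(z)$
is invertible at one point, then $(1+C(z))^{-1}$ is meromorphic on that set.

\begin{proposition}[Continuation]\label{prop:mero}
  For $K=0$ and for $K=K_0$, the inverse of $A_K(z)=\Omega+QKQ+\ii zJ$
  continues meromorphically from the upper half-plane to $D$, with values in
  $\mathcal L(L^2_\alpha,H^2_{-\alpha})$.
\end{proposition}

\begin{proof}
  For $\Im z>0$, $A_K(z)$ is a bijection from $H^2$ to $L^2$. Indeed, it
  commutes with $Q$, and on each of $\Ran Q$ and $\Ran P_0$ it equals either
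  $M+\ii zJ$, inverted in Section \ref{sec:wp}, or $\Omega+\ii zJ$. Put
  $C(z)=(\Vt+QKQ)\Rf(z)$. By the above and Lemma \ref{lem:free}, this is a
  holomorphic family of compact operators on $L^2_\alpha$. For $\Im z>0$, the
  operator $1+C(z)=A_K(z)\Rf(z)$ is injective, hence invertible on
  $L^2_\alpha$. The continuation is
  \begin{equation}\label{eq:cont}
    A_K(z)^{-1}=\Rf(z)\big(1+C(z)\big)^{-1}.\qedhere
  \end{equation}
\end{proof}

Let $R=A_{K_0}^{-1}Q$ and $R_0=A_0^{-1}Q$. By \eqref{eq:chihat},
$\widehat\chi(z)V=-S_0R(z)V\Psi^0$, which proves the first part of Theorem
\ref{th:2}. The resolvent identity
\begin{equation}\label{eq:resolvent}
  R=R_0(1-K_0R)
\end{equation}
holds for $\Im z>0$, and therefore on $D$.

\subsection{The pole and its width}

\paragraph{The unperturbed pole.}
Assume that $\omega_0$ is non-degenerate. With
$\Sigma=\operatorname{diag}(1,-1)$, we have
$R_0(z)=(\Sigma\Omega-z)^{-1}\Sigma Q$ for $\Im z>0$, and $\Sigma\Omega$ is
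self-adjoint. By the spectral theorem, $(\omega_0-z)R_0(z)$ tends strongly to
$|\xi\rangle\langle\xi|$ as $z=\omega_0+\ii\eta$ and $\eta\to0^+$. This
determines the principal part of $R_0$ at $\omega_0$. After shrinking $D$,
\[
  R_0(z)=\frac{|\xi\rangle\langle\xi|}{\omega_0-z}+B(z),
\]
where $B$ is holomorphic near $\overline D$ with values in
$\mathcal L(L^2_\alpha,H^2_{-\alpha})$, and $B(\omega_0)=B_0$.

\paragraph{The perturbed pole.}
For small $\delta$, the Neumann series defines $Y=(1+BK_0)^{-1}$ on
$H^2_{-\alpha}$, holomorphic near $\overline D$. For $h\in L^2_\alpha$,
equation \eqref{eq:resolvent} reads
\[
  Rh=YBh+c\,Y\xi,\qquad (\omega_0-z)\,c=\langle\xi|h-K_0Rh\rangle .
\]
Substituting the first equation in the second, we find
\begin{equation}\label{eq:rankone}
  \boxed{Rh=YBh+\frac{\langle\xi|h-K_0YBh\rangle}{d(z)}\,Y\xi,\qquad
  d(z)=\omega_0-z+\langle\xi|K_0Y(z)\xi\rangle .}
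\end{equation}
Uniformly on $\overline D$,
\[
  d(z)=\omega_0-z+\langle\xi|K_0\xi\rangle
  -\langle K_0\xi|B(z)K_0\xi\rangle+O(\delta^3).
\]
By Rouch\'e's theorem, $d$ has exactly one zero $\zp$ in $D$, and it is simple.
It satisfies $\zp=\omega_0+O(\delta)$, so $B(\zp)=B_0+O(\delta)$, which gives
\eqref{eq:pole}. Since $S_0\xi=\sqrt2\,n$ and
$\langle\xi|V\Psi^0\rangle=2^{-1/2}\langle n|V\rangle$, formula
\eqref{eq:rankone} shows that
\[
  \widehat\chi(z)=-\frac{|n\rangle\langle n|+O(\delta)}{d(z)}
  +\text{a holomorphic term},
\]
with a holomorphic numerator. As $n\ne0$, the point $\zp$ is a simple pole of
$\widehat\chi$ for small $\delta$, and there is no other in $D$.

\paragraph{The width.}
Let $\mathcal G(u)=\Im\langle u|B_0u\rangle$, a continuous quadratic form on
$(L^2_\alpha)^{2N}$, so that $\Gamma=\mathcal G(K_0\xi)$. For real
$\omega\ne\omega_0$ close to $\omega_0$, the finite-rank operator
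\[
  A_0(\omega)^{-1}-B(\omega)
  =A_0(\omega)^{-1}P_0+\frac{|\xi\rangle\langle\xi|}{\omega_0-\omega}
\]
is Hermitian. Hence
\begin{equation}\label{eq:im}
  \Im\langle u|B(\omega)u\rangle=\Im\langle u|A_0(\omega)^{-1}u\rangle
  =\pi\sum_{i:\,\lambda_i+\omega>0}p_{\lambda_i+\omega}(u_i^+).
\end{equation}
The second equality is Stone's formula
$\Im\langle\varphi|(H_0-E-\ii0)^{-1}\varphi\rangle=\pi p_E(\varphi)$, applied
to each block. The blocks at negative energy, which include all the lower ones,
do not contribute because the negative spectrum is discrete. The left-hand side
is continuous at $\omega_0$. Taking $u$ in a single block, so is each term of
the sum. This proves \eqref{eq:FGR} and $\mathcal G\ge0$.

The zero set of a continuous non-negative quadratic form is a closed subspace,
so it remains to show that $\mathcal G\ne0$. Let
$k=\sqrt{2(\lambda_N+\omega_0)}>0$. Take $h$ whose only non-zero component is
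$h_N^+=\varphi$, the indicator function of a ball of diameter less than
$\pi/k$, and put $u_\omega=h+\Vt\Rf(\omega)h$. By \eqref{eq:cont},
$A_0(\omega)^{-1}u_\omega=\Rf(\omega)h$. Since $\Vt$ is real, \eqref{eq:im}
gives $\Im\langle u_\omega|B(\omega)u_\omega\rangle
=\Im\langle h|\Rf(\omega)h\rangle$. Letting $\omega\to\omega_0$,
\[
  \mathcal G(u_{\omega_0})=\iint\varphi(r)\varphi(r')\,
  \frac{\sin(k|r-r'|)}{2\pi|r-r'|}\,dr\,dr'>0 .
\]
This completes the proof of Theorem \ref{th:2}.\qed

\begin{remark}[Genericity among local kernels]
  The width is also generically positive if only the local part of $F$ is
  varied. Replace $v_{\rm xc}'(\rho_0)$ by an arbitrary
  $\phi\in L^\infty(\R^3,\R)$. The $\phi$ with $\Gamma=0$ form a closed affine
  subspace, possibly empty. If it were the whole space, then
  $p_{\lambda_N+\omega_0}(\phi n\psi_N^0)$ would vanish for all bounded $\phi$,
  real or complex. Now an eigenfunction of a Schr\"odinger operator with
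  potential in $L^{3/2}_{\rm loc}(\R^3)$ cannot vanish on a set of positive
  measure \cite{JK,FG}. So the functions $\phi n\psi_N^0$ are dense in
  $L^2_\alpha$, contradicting $p_{\lambda_N+\omega_0}(u_{\omega_0,N}^+)>0$.
\end{remark}

\begin{remark}[Coinciding transitions]\label{rem:degenerate}
  Suppose that the kernel of $\Omega+\ii\omega_0J$ in $\Ran Q$ is spanned by
  $m$ orthonormal vectors $\xi_k$ of the form \eqref{eq:xi}. The same
  substitution gives \eqref{eq:rankone}, with $d$ replaced by the matrix
  $(\omega_0-z)\delta_{kl}+\langle\xi_k|K_0Y\xi_l\rangle$. If the transition
  densities $n_k$ are linearly independent, then for small $\delta$ the poles
  of $\widehat\chi$ are the zeros of its determinant. When $K_0$ is replaced by
  $sK_0$ and $s\to0$, these zeros are $\omega_0+s\nu_k+o(s)$, where the $\nu_k$
  are the eigenvalues of the matrix $\langle n_k|Fn_l\rangle$. There are thus
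  several poles as soon as this matrix is not scalar.
\end{remark}

\appendix
\addcontentsline{toc}{section}{Appendices}
\section*{Appendices}

\section{Second-order expansion of the energy}\label{app:energy}

\begin{proof}[Proof of Proposition \ref{prop:coercive}]
  Differentiating under the integral sign, the $L^2$ gradient of
  $\mathcal E(\Psi)-(\Psi,\Lambda\Psi)$ is $2(H[\rho_\Psi]-\Lambda)\Psi$. The
  term $(\Psi,\Lambda\Psi)$ is constant on $\mathfrak M_N$. So, if
  $\Psi^0+W\in\mathfrak M_N$, equation \eqref{eq:gradient} gives
  \[
    \mathcal E(\Psi^0+W)-\mathcal E(\Psi^0)
    =2\int_0^1\big(W,\tau\Md W+\mathcal N(\tau W)\big)\,d\tau
    =(W,\Md W)+O(\|W\|_{H^2}^3).
  \]
  Let $u\in\mathcal D$, with Gram matrix $u^*u$. Then
  \[
    \Psi_s=(\Psi^0+su)(1+s^2u^*u)^{-1/2}=\Psi^0+su+O(s^2)\quad\text{in }H^2
  \]
  belongs to $\mathfrak M_N$. For every unitary $\Theta$,
  $\|\Psi_s-\Psi^0\Theta\|\ge\|Q\Psi_s\|=|s|\|u\|+O(s^2)$. Assumption \ref{a3}
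  therefore gives $s^2(u,Mu)\ge\gamma s^2\|u\|^2+O(s^3)$. Divide by $s^2$ and
  let $s\to0$.
\end{proof}

\section{Control of the nonlinear terms}\label{app:g}

\begin{proof}[Proof of Lemma \ref{lem:g}]
  The exchange-correlation part of $g$ is the composition with
  $\zeta\mapsto v_{\rm xc}(|\zeta|^2)\zeta$, a $\mathcal C^2$ map on
  $\C^N\simeq\R^{2N}$. Its derivative is bounded and Lipschitz on bounded sets.
  As $H^2\subset L^\infty$, the three statements follow from their pointwise
  versions.

  The Hartree part is a sum of values of the real-trilinear map
  $(a,b,c)\mapsto((\overline ab)*\frac1{|r|})\,c$. By \eqref{eq:coulomb}, this
  map is bounded with values in $L^2$ when any one argument is measured in
  $L^2$ and the other two in $H^2$. The three statements follow by
  multilinearity.
\end{proof}

\end{document}
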